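\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\bk}{\mathbf k}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathfrak U}
\newcommand{\Cat}{\mathsf C}
\newcommand{\SI}{\mathsf{SI}}
\newcommand{\VIC}{\mathsf{VIC}}
\newcommand{\FI}{\mathsf{FI}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
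\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof of quantitative representation stability]
{A short proof of quantitative representation stability over linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the representation stability theorems of
Miller--Wilson for congruence subgroups of mapping class groups and of
automorphism groups of free groups, and of their bounds on the syzygies of
$\SI$-- and $\VIC$--modules. For congruence subgroups, the proof replaces
their exponential stable ranges with linear ones. We detect generation of a
module using a single system of twisted coefficients. Stability with these
coefficients is then reduced to homological degree zero by attaching cells,
following Miller--Patzt--Petersen--Randal-Williams.
\end{abstract}

\maketitle
\tableofcontents

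\section{Introduction}

Putman--Sam \cite{PS} proved that the homology of congruence subgroups of
mapping class groups and of automorphism groups of free groups is
representation stable. Their argument gives no stable range. In characteristic
zero, Miller--Wilson \cite{MW} found ranges that are exponential in the
homological degree. This paper gives a shorter proof of the Miller--Wilson
theorems, which yields linear ranges. Throughout, $R$ is a field of
characteristic zero, $\bk$ is a finite field, and $p$ is a prime.

\subsection{Stability for congruence subgroups}

Suppose we are given groups $G_0\subseteq G_1\subseteq\cdots$, an
$R[G_n]$--module $\cA_n$ for each $n$, and equivariant maps
$\cA_{n-1}\to\cA_n$. Write $H_0^{\Cat}(\cA)_n$ for the quotient of $\cA_n$ by
the subrepresentation that the image of $\cA_{n-1}$ generates, with
$\cA_{-1}=0$. The sequence has \emph{generation degree} $\le d$ if this
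quotient is zero for all $n>d$.

Let $\Mod(\Sigma_{g,1})$ be the mapping class group of the oriented surface of
genus $g$ with one boundary component, and let $\Mod(\Sigma_{g,1},p)$ be the
kernel of its surjection to $\Sp_{2g}(\Z/p\Z)$.

\begin{atheorem}\label{thmA}
The sequence of $\Sp_{2g}(\Z/p\Z)$--representations
$\{H_i(\Mod(\Sigma_{g,1},p);R)\}$ has generation degree
\[
\le\begin{cases}0&\text{for }i=0,\\ 5&\text{for }i=1,\\
21&\text{for }i=2,\\ 15i&\text{for }i\ge3.\end{cases}
\]
\end{atheorem}

The bounds in \cite[Theorem A]{MW} are $0$, $5$, and $8\cdot3^{2i-3}$ for
$i\ge2$. Putman \cite{Pu} has since shown that the rational homology of
$\Mod(\Sigma_{g,1},p)$ agrees with that of $\Mod(\Sigma_{g,1})$ for
$g\ge2i^2+7i+2$. His theorem is much deeper than Theorem~\ref{thmA}, and it
implies a quadratic bound on the generation degree.

Similarly, let $\Aut(F_n,p)$ be the kernel of the surjection from $\Aut(F_n)$
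to the group $\GL_n^\pm(\Z/p\Z)$ of matrices of determinant $\pm1$.

\begin{atheorem}\label{thmB}
The sequence of $\GL_n^\pm(\Z/p\Z)$--representations
$\{H_i(\Aut(F_n,p);R)\}$ has generation degree
\[
\le\begin{cases}0&\text{for }i=0,\\ 4&\text{for }i=1,\\
19&\text{for }i=2,\\ 12i+1&\text{for }i\ge3.\end{cases}
\]
\end{atheorem}

The bounds in \cite[Theorem B]{MW} are $0$, $4$, and
$\frac{13}{2}3^{2i-3}-\frac12$ for $i\ge2$. Theorem~\ref{detailed} strengthens
both statements by bounding relation degrees, again at least as well as
\cite{MW}. We have not found the linear ranges in the literature.

\subsection{Bounding higher syzygies}

The sequences above are modules over categories $\Cat$ of the form $\SI(\bk)$
or $\VIC^\U(\bk)$, recalled in Section~\ref{secmodules}. Let $H_i^{\Cat}$ be
the left derived functors of $H_0^{\Cat}$. We also reprove
\cite[Theorems C and D]{MW}.

\begin{atheorem}\label{thmC}
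Let $\cA$ be an $\SI(\bk)$--module over $R$. Suppose $H_0^{\Cat}(\cA)$ vanishes
in degrees $>d$ and $H_1^{\Cat}(\cA)$ vanishes in degrees $>r$. If $i\ge2$,
then $H_i^{\Cat}(\cA)$ vanishes in degrees $>3^{i-1}\max(d,r)$.
\end{atheorem}

\begin{atheorem}\label{thmD}
For a $\VIC^\U(\bk)$--module $\cA$ satisfying the same hypotheses and $i\ge2$,
the module $H_i^{\Cat}(\cA)$ vanishes in degrees
$>3^{i-1}\left(\max(d,r)+\frac12\right)-\frac12$.
\end{atheorem}

\subsection{Homological stability with twisted coefficients}

The following is a by-product of the proof.

\begin{atheorem}\label{thmE}
Let $\cA$ be a module over $R$ that is generated and related in degree $\le s$.
\begin{enumerate}
\item If $\cA$ is an $\SI(\Z/p\Z)$--module, then
$H_i(\Mod(\Sigma_{g,1});\cA_g)\to H_i(\Mod(\Sigma_{g+1,1});\cA_{g+1})$ is an
isomorphism for $g\ge 5i+5+s+\min(5i+5,s)$.
\item If $\cA$ is a $\VIC^\pm(\Z/p\Z)$--module, then
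$H_i(\Aut(F_n);\cA_n)\to H_i(\Aut(F_{n+1});\cA_{n+1})$ is an isomorphism for
$n\ge 4i+5+s+\min(4i+4,s)$.
\end{enumerate}
\end{atheorem}

This improves \cite[Theorems E and F]{MW} for $i\ge2$. For $i\le1$, the ranges
given there can be better than these.

\subsection{Method of proof}

Miller--Wilson bound all syzygies using weight and stability degree, notions
from Church--Ellenberg--Farb \cite{CEF}. They convert these bounds into
vanishing of central stability homology by a theorem of Patzt \cite{Pa2}, and
feed the result back into the Putman--Sam spectral sequence, one homological
degree at a time. Each pass multiplies the range by nine. We replace this cycle
with two independent steps.
\begin{enumerate}
\item Generation in degree $n$ is detected by one map $V'\to V$ of
representations of $G_{n-1}$ and $G_n$, which is stable in homological degree
zero (Lemma~\ref{test}). This step is linear algebra, and it gives
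Theorems~\ref{thmC} and~\ref{thmD} in a few lines.
\item For coefficients factoring through the groups $G_n$, stability in
homological degree zero implies stability in a linear range of degrees
(Theorem~\ref{comparison}).
\end{enumerate}
We use neither the theory of central stability homology nor any bound on higher
syzygies to prove Theorems~\ref{thmA} and~\ref{thmB}. Apart from textbook
facts, we quote only the classical connectivity results in
Theorem~\ref{connectivity}, on which \cite{MW} also relies.

Step (1) condenses the weight and stability degree argument of \cite{MW}. The
double cosets behind it were studied by Gan--Li \cite{GL1} and Patzt
\cite[Proposition 3.11]{Pa1}, and for $\VIC^\U$ in \cite{MW}.

The closest earlier work to step (2) is that of
Miller--Patzt--Petersen--Randal-Williams \cite{MPPRW}, who show in great
generality that twisted stability passes from a family of quotient groups to
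the groups themselves. Theorem~\ref{comparison} is a finite-group version of
their theorem. The principle, and the idea of proving it with module cells in
the manner of \cite{GKRW}, are theirs. We give a direct proof with chain
complexes. The advantage of working with chains rather than homology was seen
earlier by Gan--Li \cite{GL2} for $\FI$--modules. Our contribution is to
combine the two steps.

\subsection{Outline}

Section~\ref{secalg} carries out step (1) and proves Theorems~\ref{thmC}
and~\ref{thmD}. Section~\ref{secrep} carries out step (2) and proves
Theorems~\ref{thmA} and~\ref{thmB}. Section~\ref{sectw} deduces
Theorem~\ref{thmE}.

\section{Algebraic results}\label{secalg}

Representations are over $R$ and may be infinite-dimensional. For a finite
group they are semisimple, and taking coinvariants is exact.

\subsection{$\Cat$--modules}\label{secmodules}

Let $\Cat$ be one of the following categories, with objects $n=0,1,2,\dots$.
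\begin{itemize}
\item In $\SI(\bk)$, the object $n$ is the symplectic space $\bk^{2n}$, and
morphisms are isometric embeddings. We set $G_n=\Sp_{2n}(\bk)$ and $\eps=0$.
\item In $\VIC^\U(\bk)$, where $\U\le\bk^\times$, the object $n$ is $\bk^n$. A
morphism $m\to n$ is a pair of linear maps $\bk^m\to\bk^n\to\bk^m$ composing to
the identity. If $m=n$, their determinants must lie in $\U$. We set
$G_n=\GL_n^\U(\bk)$ and $\eps=1$.
\end{itemize}
Thus $n$ is a sum of $n$ \emph{blocks}, which are hyperbolic planes or lines.
We let $G_m\subseteq G_n$ act on the first $m$ blocks, and write
$G_{m,n}\cong G_{n-m}$ for the subgroup acting on blocks $m+1,\dots,n$. Then
$\Hom_{\Cat}(m,n)=G_n/G_{m,n}$ for $m\le n$.

A \emph{$\Cat$--module} is a functor from $\Cat$ to $R$--vector spaces. The
representable module $\cM(m)$ has $\cM(m)_n=R[\Hom_{\Cat}(m,n)]$. Direct sums
of representable modules are called \emph{free}, and they are projective. A
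module is generated in degree $\le d$ exactly when it is a quotient of a sum of
modules $\cM(m)$ with $m\le d$. It is also \emph{related in degree $\le r$} if
the kernel of some such surjection is generated in degree $\le r$.

\subsection{Detecting generation}

\begin{lemma}\label{cosets}
If $n>a+m+\min(a,m)+\eps$, then the following map is bijective:
\[
G_{a,n-1}\backslash G_{n-1}/G_{m,n-1}\longrightarrow
G_{a,n}\backslash G_n/G_{m,n}.
\]
\end{lemma}

\begin{proof}
Inversion exchanges $a$ and $m$, so we may assume $m\le a$. Then
$n-a>2m+\eps$. We must compare the $G_{a,n-1}$--orbits on
$\Hom_{\Cat}(m,n-1)$ with the $G_{a,n}$--orbits on $\Hom_{\Cat}(m,n)$. Let $X$
be the vector space underlying $m$. Let $E$ be the sum of blocks $a+1,\dots,n$,
and write $E=E'\oplus L$ with $L$ the last block. The groups change only the
$E$--components of a morphism.

For $\SI(\bk)$, this component is a linear map $T\colon X\to E$. By Witt's
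extension theorem, its $\Sp(E)$--orbit is determined by $\ker T$ and the
pullback of the symplectic form. The same holds for $E'$, which proves
injectivity. Since $\dim E>4m$, the subspace $(\im T)^\perp$ has more than half
the dimension of $E$, so it contains a hyperbolic plane. Moving this plane to
$L$ proves surjectivity.

For $\VIC^\U(\bk)$, the components form a diagram
$X\xrightarrow{T}E\xrightarrow{\pi}X$. Its $\GL(E)$--orbit is determined by
$\ker T$, $\im\pi$ and $\pi T$. Indeed, suppose $(T_1,\pi_1)$ has the same
three invariants. Then $Tx\mapsto T_1x$ is an isomorphism $\im T\to\im T_1$
carrying $\pi$ to $\pi_1$. Extend its restriction to $\im T\cap\ker\pi$ to an
isomorphism $\ker\pi\to\ker\pi_1$. Then choose a basis for a complement of
$\im\pi T$ in $\im\pi$, and send lifts of it under $\pi$ to lifts under
$\pi_1$. This defines an element of $\GL(E)$ taking $(T,\pi)$ to $(T_1,\pi_1)$.
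The same holds for $E'$, which proves injectivity for the full general linear
groups.

Since $\dim E>2m$, there is a line in $\ker\pi$ not contained in $\im T$, and
this line has a complement containing $\im T$. Moving the two to $L$ and $E'$
proves surjectivity. Finally, rescaling the line fixes $(T,\pi)$ and realizes
every determinant, so $\GL^\U(E)$ and $\GL(E)$ have the same orbits. As
$\dim E'>2m$, this is also true for $E'$.
\end{proof}

\begin{definition}
A \emph{test map in degree $n$} is a $G_{n-1}$--equivariant map
$\phi\colon V'\to V$ from a representation of $G_{n-1}$ to a representation of
$G_n$. For each $\Cat$--module $\cA$, it induces a map
\[
\phi_\cA\colon(\cA_{n-1}\otimes V')_{G_{n-1}}\longrightarrow
(\cA_n\otimes V)_{G_n}.
\]
For $0\le a<n$, we call $\phi$ \emph{$a$--stable} if $\phi_{\cM(m)}$ is
bijective for all $m\le a$.
\end{definition}

The source and target of $\phi_\cA$ are exact functors of $\cA$ that preserve
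direct sums. The map $\phi_{\cM(m)}$ is $V'_{G_{m,n-1}}\to V_{G_{m,n}}$.

\begin{lemma}\label{test}
If $n>3a+\eps$, there is an $a$--stable test map $\phi$ in degree $n$ such that
$H_0^{\Cat}(\cA)_n=0$ whenever $\phi_\cA$ is surjective.
\end{lemma}

\begin{proof}
Let $U$ be the sum of the irreducible representations of $G_n$ whose
$G_{a,n}$--coinvariants vanish, and let $\phi$ be the natural map
\[
V'=\cM(a)_{n-1}\longrightarrow V=\cM(a)_n\oplus U.
\]
For $m\le a$, we have $U_{G_{m,n}}=0$ because $G_{m,n}\supseteq G_{a,n}$, and
$(\cM(a)_n)_{G_{m,n}}$ has a basis of double cosets. So $\phi$ is $a$--stable
by Lemma~\ref{cosets}.

By Frobenius reciprocity, each irreducible representation missing from $U$
occurs in $\cM(a)_n$. Hence $V$ contains every irreducible representation of
$G_n$. If $\phi_\cA$ is surjective, then $(H_0^{\Cat}(\cA)_n\otimes V)_{G_n}=0$,
and this forces $H_0^{\Cat}(\cA)_n=0$.
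\end{proof}

\subsection{Bounding syzygies}

\begin{proposition}\label{kernel}
The kernel of a map between free $\Cat$--modules generated in degree $\le a$ is
generated in degree $\le3a+\eps$.
\end{proposition}

\begin{proof}
For $n>3a+\eps$, the test map of Lemma~\ref{test} induces bijections for both
free modules. By exactness, it induces a bijection for the kernel.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmC} and~\ref{thmD}]
Let $s=\max(d,r)$. Choose a surjection $F^0\to\cA$ with kernel $N$, where $F^0$
is free and generated in degree $\le d$. The exact sequence
$H_1^{\Cat}(\cA)\to H_0^{\Cat}(N)\to H_0^{\Cat}(F^0)$ shows that $N$ is
generated in degree $\le s$. By Proposition~\ref{kernel}, we can continue to a
free resolution in which $F^i$ is generated in degree $\le s_i$, where $s_1=s$
and $s_{i+1}=3s_i+\eps$. Thus $s_i=3^{i-1}(s+\frac\eps2)-\frac\eps2$, and
$H_i^{\Cat}(\cA)$ is a subquotient of $H_0^{\Cat}(F^i)$.
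\end{proof}

\section{Representation stability results}\label{secrep}

We treat the two families together. Let $(\Gamma_n,\Cat,c)$ be either
\[
\bigl(\Mod(\Sigma_{n,1}),\ \SI(\Z/p\Z),\ 5\bigr)\qquad\text{or}\qquad
\bigl(\Aut(F_n),\ \VIC^\pm(\Z/p\Z),\ 4\bigr),
\]
and let $K_n$ be the kernel of $\Gamma_n\twoheadrightarrow G_n$. Write
$\Gamma_{m,n}\cong\Gamma_{n-m}$ for the subgroup of $\Gamma_n$ supported on the
handles, or free generators, numbered $m+1,\dots,n$. It surjects onto
$G_{m,n}$, and it commutes with $\Gamma_{l,m}$ for $l\le m$. Put
\[
\nu_d=c+2(d-2),\qquad\text{so that}\qquad 2d\le\nu_d\le c(d-1)
\quad\text{for }d\ge2.
\]

\subsection{Chains on congruence subgroups}

The homology groups of the $K_n$ form $\Cat$--modules, but their chain
complexes do so only up to homotopy. We therefore let a chain-level version of
$\Cat$ act instead. Let $C_*(\Gamma;-)$ denote the normalized bar complex.

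\begin{definition}
For $m\le n$, set
\[
\cD(m,n)=C_*(\Gamma_{m,n};R[G_n]),
\]
where $\Gamma_{m,n}$ acts by right translation. For $m>n$, set $\cD(m,n)=0$.
Since $G_{m,n}$ commutes with $G_m$, the multiplications
$\Gamma_{m,n}\times\Gamma_{l,m}\to\Gamma_{l,n}$ and
$R[G_n]\otimes R[G_m]\to R[G_n]$ are compatible. The shuffle product then gives
associative, unital compositions
\[
\cD(m,n)\otimes\cD(l,m)\longrightarrow\cD(l,n).
\]
A \emph{$\cD$--module} $P$ is a sequence of chain complexes $P_n$ with an
associative, unital action $\cD(m,n)\otimes P_m\to P_n$. Right modules are
defined in the same way. We write $D(m)$ for the module $\cD(m,-)$.
\end{definition}

We have $H_0\cD(m,n)=R[\Hom_{\Cat}(m,n)]$. Hence the homology groups $H_q(P)$
of a $\cD$--module are $\Cat$--modules, and $H_0(D(m))=\cM(m)$. By Shapiro's
lemma, the modules we wish to study are
\[
\cH_i:=H_i(D(0)),\qquad(\cH_i)_n=H_i(\Gamma_n;R[G_n])=H_i(K_n;R).
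\]
Since $\cD(n,n)=R[G_n]$, each $P_n$ is a complex of $G_n$--representations. The
$0$--chain $1\in\cD(n-1,n)$ gives a $G_{n-1}$--equivariant chain map
$P_{n-1}\to P_n$, which induces the stabilization map on homology. By Yoneda's
lemma, a $q$--cycle in $P_l$ determines a map $D(l)[q]\to P$, where $[q]$
raises degrees by $q$. Likewise, $Y\otimes_\cD D(l)=Y(l)$ for every right
module $Y$.

\subsection{Complexes of destabilizations}

Let $W_n$ be the semi-simplicial set that Randal-Williams--Wahl \cite{RWW}
associate to $\Gamma_n$. Its simplices with $j$ vertices are the cosets
$\Gamma_n/\Gamma_{n-j}$, for $1\le j\le n$. A face map multiplies on the right
by the braiding element of $\Gamma_{n-j,n}$ that moves one of the last $j$
blocks in front of the others.

The simplices of the quotient $K_n\backslash W_n$ are the cosets $G_n/G_{n-j}$.
In the symplectic case, these are ordered $j$--tuples of mutually orthogonal
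hyperbolic pairs. In the linear case, for $j<n$, they are ordered $j$--tuples
of independent vectors together with a complement of their span.

\begin{theorem}\label{connectivity}
\leavevmode
\begin{enumerate}
\item For both families, $W_n$ is $\lfloor\frac{n-3}{2}\rfloor$--connected
\textup{\cite[Proposition 5.3 and Lemma 5.25]{RWW}}.
\item In the symplectic case, $K_n\backslash W_n$ is
$\lfloor\frac{n-4}{2}\rfloor$--connected \textup{\cite[Theorem 7.4]{MvdK}}.
\item In the linear case, for $n\ge2$, the $(n-2)$--skeleton of
$K_n\backslash W_n$ is $\lfloor\frac{n-3}{2}\rfloor$--connected
\textup{\cite[Lemma 5.10]{RWW}}.
\end{enumerate}
\end{theorem}

Part (1) rests on work of Hatcher--Vogtmann \cite{HV1,HV2}, and part (3) goes
back to Charney \cite{Ch}.

Let $W(m,n)$ be the augmented chain complex of $W_{n-m}$, graded by number of
vertices and regarded as a complex of $\Gamma_{m,n}$--modules. Thus
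\[
W_j(m,n)=R[\Gamma_{m,n}/\Gamma_{m,n-j}]\qquad(0\le j\le n-m).
\]
Let $\overline W(m,n)$ be the corresponding complex for
$K_{n-m}\backslash W_{n-m}$. Theorem~\ref{connectivity} gives
\begin{align}
H_j(W(m,n))&=0\quad\text{if }n-m>2j,\label{upstairs}\\
H_j(\overline W(m,n))&=0\quad\text{if }n-m>\nu_j\text{ and }j\ge2.
\label{downstairs}
\end{align}

\subsection{Attaching cells}

We now kill the higher homology of $D(m)$. What matters is that no $1$--cells
are needed, and that the ranks of the $d$--cells grow linearly with $d$.

\begin{proposition}\label{cells}
For each $m\ge0$, there are $\cD$--modules
$D(m)=P^1\subseteq P^2\subseteq\cdots$ such that, for all $d\ge2$:
\begin{enumerate}
\item $H_{d-1}(P^{d-1})$ is generated in degree $\le m+\nu_d$;
\item $P^d/P^{d-1}$ is a direct sum of modules $D(l)[d]$ with $l\le m+\nu_d$;
\item $H_0(P^d)=\cM(m)$, and $H_q(P^d)=0$ for $0<q<d$.
\end{enumerate}
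\end{proposition}

\begin{proof}
Suppose $P=P^{d-1}$ has been constructed. It suffices to prove (1), since we
can then take $P^d$ to be the mapping cone of the map
$\bigoplus D(l)[d-1]\to P$ given by cycles that generate $H_{d-1}(P)$.

Fix $n>m+\nu_d$, and consider the double complexes
\[
Z(l)=C_*\bigl(\Gamma_{l,n};\,R[G_n]\otimes W(l,n)\bigr)\qquad(l\le n),
\]
with $Z(l)=0$ for $l>n$. For $l'\le l$, the inclusion $W(l,n)\to W(l',n)$ is a
chain map whose image is fixed by $\Gamma_{l',l}$. The formula for composition
in $\cD$ therefore makes $Z$ a right $\cD$--module. We compute the homology of
$Z\otimes_\cD P$ in two ways.

\emph{Filtering by cells.} The module $P$ is built by successive mapping cones.
So for any right module $Y$, the complex $Y\otimes_\cD P$ has a finite
filtration whose quotients are $Y(m)$ and sums of complexes $Y(l)[e]$, with
$2\le e<d$ and $l\le m+\nu_e$. In particular, $-\otimes_\cD P$ preserves
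quasi-isomorphisms. By \eqref{upstairs}, $Z(l)$ has no homology in total degree
$t$ if $n-l>2t$. Here $n-m>2d$ and $n-l>2(d-e)$, so
\begin{equation}\label{total}
H_{d-1}(Z\otimes_\cD P)=0.
\end{equation}

\emph{Filtering by number of vertices.} Let $Z_j$ be the column of $Z$ coming
from $W_j$. By Shapiro's lemma, the inclusion of the identity coset gives a
quasi-isomorphism of right modules
\[
R[G_n]\otimes_{R[G_{n-j}]}\cD(-,n-j)=C_*(\Gamma_{-,n-j};R[G_n])
\longrightarrow Z_j .
\]
The spectral sequence converging to $H_*(Z\otimes_\cD P)$ therefore has
\[
E^1_{j,q}=R[G_n]\otimes_{R[G_{n-j}]}H_q(P)_{n-j},
\]
naturally in $P$. The differential $E^1_{1,q}\to E^1_{0,q}$ is induced by
stabilization, so $E^2_{0,d-1}=H_0^{\Cat}(H_{d-1}(P))_n$.

The rows $0<q<d-1$ vanish. The row $q=0$ is the same for $P$ as for $D(m)$,
namely
\[
R[G_n]\otimes_{R[\Gamma_{m,n}]}W(m,n)=
R[G_n]\otimes_{R[G_{m,n}]}\overline W(m,n).
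\]
Thus $E^2_{d,0}=0$ by \eqref{downstairs}. No nonzero differential can now reach
$E^2_{0,d-1}$, and this group vanishes by \eqref{total}.
\end{proof}

When $P=D(0)$, the spectral sequence above is that of Putman--Sam \cite{PS}.
Killing the intermediate rows is what spares us from estimating them.

\subsection{Stability for congruence subgroups}

\begin{theorem}\label{comparison}
Let $\phi\colon V'\to V$ be an $a$--stable test map in degree $n$. Then
$\phi_{\cH_i}$ is surjective if $ci\le a$, and bijective if $c(i+1)\le a$.
\end{theorem}

\begin{proof}
For a $\cD$--module $P$, let $T(P)$ be the mapping cone of
\[
(P_{n-1}\otimes V')_{G_{n-1}}\longrightarrow(P_n\otimes V)_{G_n}.
\]
The functor $T$ is exact and commutes with direct sums and shifts. Since
coinvariants commute with homology, there are exact sequences
\begin{equation}\label{cone}
0\longrightarrow\coker\phi_{H_i(P)}\longrightarrow H_iT(P)\longrightarrow
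\ker\phi_{H_{i-1}(P)}\longrightarrow0.
\end{equation}
The theorem therefore follows from the case $m=0$ of the claim that
\[
H_iT(D(m))=0\qquad\text{whenever }m+ci\le a.
\]

We prove the claim by induction on $i\ge0$. Let $P=P^{i+1}$ be the module that
Proposition~\ref{cells} builds from $D(m)$, and consider the exact sequence
\[
H_{i+1}T(P/D(m))\longrightarrow H_iT(D(m))\longrightarrow H_iT(P).
\]
In degrees $\le i$, the only homology of $P$ is $H_0(P)=\cM(m)$, and
$\phi_{\cM(m)}$ is bijective. So the right term vanishes by \eqref{cone}. The
module $P/D(m)$ is filtered by sums of modules $D(l)[d]$ with $2\le d\le i+1$
and $l\le m+\nu_d\le m+c(d-1)$. For these we have $i+1-d<i$ and
$l+c(i+1-d)\le m+ci\le a$, so $H_{i+1-d}T(D(l))=0$ by induction. Hence the left
term vanishes too.
\end{proof}

Since $\cH_0=\cM(0)$, the next result contains Theorems~\ref{thmA}
and~\ref{thmB}. Recall that $(c,\eps)$ is $(5,0)$ for mapping class groups and
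$(4,1)$ for $\Aut(F_n)$.

\begin{theorem}\label{detailed}
The module $\cH_1$ is generated in degree $\le c$ and related in degree
$\le c+2$. For $i\ge2$, the module $\cH_i$ is generated in degree $\le d_i$ and
related in degree $\le3d_i+\eps$, where
\[
d_2=3(c+2)+\eps\qquad\text{and}\qquad d_i=3ci+\eps\quad\text{for }i\ge3.
\]
\end{theorem}

\begin{proof}
Let $i$ be arbitrary and $n>3ci+\eps$. Take the test map $\phi$ of
Lemma~\ref{test} with $a=ci$. By Theorem~\ref{comparison}, $\phi_{\cH_i}$ is
surjective. So $\cH_i$ is generated in degree $\le3ci+\eps$.

The sharper bounds for $i=1,2$ come from the first cell attachment. Apply
Proposition~\ref{cells} with $m=0$, and write $P^2/P^1=X[2]$, where $X$ is a sum
of modules $D(l)$ with $l\le c$. There is an exact sequence
\[
H_1(X)\longrightarrow\cH_2\longrightarrow H_2(P^2)\longrightarrow H_0(X)
\longrightarrow\cH_1\longrightarrow0.
\]
Here $H_0(X)$ is free and generated in degree $\le c$, and $H_2(P^2)$ is a
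quotient of a free module $F$ generated in degree $\le c+2$. This proves the
statement about $\cH_1$. The image of $\cH_2$ in $H_2(P^2)$ is a quotient of
$\ker(F\to H_0(X))$, which is generated in degree $\le d_2$ by
Proposition~\ref{kernel}. By Proposition~\ref{cells}(1), each $H_1(D(l))$ is
generated in degree $\le l+c$, so $H_1(X)$ is generated in degree
$\le2c\le d_2$. Hence $\cH_2$ is generated in degree $\le d_2$.

Finally, for $i\ge2$, choose a surjection $F'\to\cH_i$ with $F'$ free and
generated in degree $\le d_i$. For $n>3d_i+\eps$, take the test map of
Lemma~\ref{test} with $a=d_i$. It induces a bijection for $F'$. Since
$d_i\ge c(i+1)$, it also induces one for $\cH_i$, and hence for the kernel.
Thus the kernel is generated in degree $\le3d_i+\eps$.
\end{proof}

\section{Twisted stability results}\label{sectw}

\begin{proof}[Proof of Theorem~\ref{thmE}]
Put $a=c(i+1)$, and let $n\ge a+s+\min(a,s)+\eps$. By Lemma~\ref{cosets}, the
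test map $\cM(l)_n\to\cM(l)_{n+1}$ is $a$--stable for every $l\le s$. This
property passes to direct sums and cokernels, so
$\phi\colon\cA_n\to\cA_{n+1}$ is $a$--stable. Since $G_n$ is finite,
\[
H_i(\Gamma_n;\cA_n)=\bigl(H_i(K_n;R)\otimes\cA_n\bigr)_{G_n}.
\]
The stabilization map is therefore $\phi_{\cH_i}$, which is bijective by
Theorem~\ref{comparison}.
\end{proof}

\end{document}
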